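\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}
\def\dbar{\overline\partial}
\def\oomega{\overline\omega}
\def\orho{\overline\rho}
\def\ce{{\cal E}}
\def\ct{{\cal T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\MC}{\mathop{\mathrm{MC}}\nolimits}
\newcommand{\image}{\mathop{\mathrm{image}}\nolimits}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bproof}{\noindent{\it Proof: }}
\newcommand{\eproof}{\ q.~e.~d. \vspace{0.2in}}
\begin{document}

\title{Extended Deformation of Complex Manifolds\\ with Trivial Canonical Bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the extended Kuranishi space of a compact complex threefold with trivial canonical bundle is smooth if and only if the Fr\"olicher spectral sequence degenerates at the first page. The necessity of degeneration follows from a bound, valid in every dimension, on the order of the Fr\"olicher differentials as operators on the cohomology of polyvector fields. We obtain the same criterion for holomorphic symplectic manifolds and for torus bundles with curvature of type $(1,1)$. For 2-step nilmanifolds with abelian complex structures, we identify all the smooth cases, solve the Maurer-Cartan equation in closed form, and show that the weak Frobenius structure is constant.
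\end{abstract}

\section{Introduction}

The extended deformation theory of Barannikov and Kontsevich \cite{BK} grew out of homological mirror symmetry. It deforms a compact complex manifold $X$ along all classes in the ring $\lie{h}=\oplus_{p,q}H^q(X,\wedge^p\ct_X)$. Merkulov \cite{Mer} collects the obstructions in an odd formal vector field on $\lie{h}$, the Chen vector field. When this field vanishes, we say that the extended Kuranishi space is smooth. The space is then the formal neighborhood of the origin in $\lie{h}$, and it is a weak Frobenius manifold in the sense of \cite{HM}.

Poon \cite{Poon1} studied this space for primary Kodaira surfaces. He later proved that on Kodaira manifolds of any dimension the deformations of degree two are unobstructed and leave the Gerstenhaber algebra $\lie{h}$ unchanged, and he proposed an extension to other 2-step nilmanifolds \cite{Poon2}. The main general result is a sufficient condition due to Katzarkov, Kontsevich and Pantev \cite{KKP} and to Terilla \cite{Ter}: if the canonical bundle is trivial and the Fr\"olicher spectral sequence $(E_k,d_k)$ degenerates at $E_1$, then the space is smooth. Terilla also has a converse for the quantum master equation, whose linear part already expresses degeneration. The Maurer-Cartan equation does not involve the operator $\partial$, and we know of no earlier converse for it. Our first result provides one.

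\

\noindent{\bf Main Theorem I.\ } Let $X$ be a compact connected complex manifold with trivial canonical bundle.
\begin{enumerate}
\item The Chen vector field has no quadratic term if and only if $d_1=0$.
\item If $d_j=0$ for all $j<k$, and the Chen vector field has no term of degree at most $k+1$, then $d_k$ is a differential operator of order at most $k-1$ on the ring $\lie{h}$.
\item If $X$ is a threefold, its extended Kuranishi space is smooth if and only if $E_1=E_\infty$. Otherwise the first obstruction is quadratic when $E_1\neq E_2$, and cubic when $E_1=E_2$.
\item Smoothness is also equivalent to $E_1=E_\infty$ in any dimension if $X$ is holomorphic symplectic, or if $\lie{h}$ is generated by classes with $p\leq1$, or if $\lie{h}$ is generated by classes with $p+q\leq2$.
\end{enumerate}

The four parts are Proposition \ref{quadratic}, Theorem \ref{order}, Theorem \ref{threefold} and Theorem \ref{higher}. We do not know whether smoothness implies degeneration for every $X$ of dimension at least four. Our second result treats the natural class containing the Kodaira manifolds.

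\

\noindent{\bf Main Theorem II.\ } Let $X$ be a principal holomorphic torus bundle with curvature of type $(1,1)$ over a compact K\"ahler manifold $B$ with trivial canonical bundle. Its extended Kuranishi space is smooth if and only if $E_1=E_\infty$, and this holds if and only if the curvature classes span a conjugation invariant subspace of $H^{1,1}(B)$.

For a 2-step nilmanifold with Lie algebra $\lie{g}$ and abelian complex structure $J$, the condition is $[\lie{g},\lie{g}]\cap J[\lie{g},\lie{g}]=0$. When it holds, the Maurer-Cartan equation has an explicit versal solution that is rational in the parameters. In these parameters the weak Frobenius product is constant and equal to the product of $\lie{h}$.

\

The proof is completed in Theorems \ref{bundle} and \ref{constant}. It extends the theorem of \cite{Poon2} from degree two to all degrees, and from Kodaira manifolds to every 2-step nilmanifold with abelian complex structure whose extended Kuranishi space is smooth. It also corrects Main Theorem I of \cite{Poon1}, which lists four components for a Kodaira surface. That space is $\CC^{6|6}$, as we explain in Section \ref{kodaira}. Consequences for mirror symmetry are in Section \ref{mirror}.

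\section{Polyvector Fields and the Fr\"olicher Spectral Sequence}

In this section, we fix notations and state the known results that we use. Throughout, $X$ is a compact connected complex manifold of dimension $n$ with a nowhere vanishing holomorphic $n$-form $\Omega$.

\subsection{The divergence operator and the trace}

Let $\lie{n}^{p,q}$ be the space of smooth $(0,q)$-forms with values in $(p,0)$-vectors. The sum $\lie{n}$ of these spaces is a graded commutative algebra, and $\tilde a$ denotes the parity of an element $a$. The $\dbar$-cohomology of $\lie{n}$ is $\lie{h}=\oplus\lie{h}^{p,q}$, where $\lie{h}^{p,q}=H^q(X,\wedge^p\ct_X)$.

The algebra $\lie{n}$ acts on differential forms, with $(0,1)$-forms acting by exterior product and $(1,0)$-vectors by contraction. The map $a\mapsto a\cdot\Omega$ identifies $\lie{n}^{p,q}$ with the $(n-p,q)$-forms. It commutes with $\dbar$, and it carries $\partial$ to an odd operator $\Delta$ on $\lie{n}$. Choose coordinates with $\Omega=dw^1\wedge\cdots\wedge dw^n$ and treat $\theta_j=\partial/\partial w^j$ as odd variables. Then $\Delta=\sum_j\partial^2/\partial w^j\partial\theta_j$. Derivatives in odd variables are always taken from the left. Define
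\begin{equation}\label{bracket}
\{a,b\}=\Delta(ab)-(\Delta a)b-(-1)^{\tilde a}a\,\Delta b.
\end{equation}
This is a graded derivation in each argument. By the Tian-Todorov lemma, $(-1)^{\tilde a}\{a,b\}$ is the Schouten bracket up to an overall sign. That sign only replaces a deformation $\Gamma$ by $-\Gamma$.

Set $\int a=\int_X\Omega\wedge(a\cdot\Omega)$, which sees only the component of $a$ in $\lie{n}^{n,n}$. Integration by parts gives the identities of \cite{BK}:
\[
\int\dbar a=0,\qquad \int\Delta a=0,\qquad \int(\Delta a)b=(-1)^{\tilde a}\int a\,\Delta b.
\]
Together with (\ref{bracket}), they yield
\begin{equation}\label{trace}
\int\{a,b\}=-2\int(\Delta a)b.
\end{equation}
By Serre duality, the pairing $\int ab$ is non-degenerate on $\lie{h}$.

\subsection{Extended deformation}

Fix a Hermitian metric and identify $\lie{h}$ with the harmonic elements of $\lie{n}$. Choose a homogeneous basis $\{e_\alpha\}$ of $\lie{h}$, and coordinates $t^\alpha$ of the same parity as $e_\alpha$. Let $\lie{m}$ be the maximal ideal of the supercommutative ring $\CC[[t]]$. All operations extend to $\lie{n}[[t]]$ by the Koszul sign rule. For an even element $\Gamma$, put
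\[
\MC(\Gamma)=\dbar\Gamma+\tfrac12\{\Gamma,\Gamma\},\qquad \dbar_\Gamma=\dbar+\{\Gamma,\ \}.
\]
The operator $\dbar_\Gamma$ is an odd derivation, and its square vanishes when $\MC(\Gamma)=0$.

Kuranishi's recursion produces an even element $\Gamma\equiv\sum t^\alpha e_\alpha$ modulo $\lie{m}^2$ and an odd vector field $\vec\partial$, with coefficients in $\lie{m}^2$, such that
\begin{equation}\label{EMC}
\MC(\Gamma)+\vec\partial\,\Gamma=0.
\end{equation}
This is the Chen vector field \cite{Mer}. It is the minimal $L_\infty$ model of the differential graded Lie algebra $\lie{n}$. In particular, its quadratic term is the bracket on $\lie{h}$. Moreover, $\vec\partial=0$ if and only if $\lie{n}$ is homotopy abelian, that is, quasi-isomorphic to an abelian differential graded Lie algebra.

\begin{theorem}[\cite{KKP}, \cite{Ter}; see {\cite[Theorem 4.14]{Iac}}]\label{known}
If the Fr\"olicher spectral sequence of $X$ degenerates at $E_1$, then $\vec\partial=0$.
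\end{theorem}

\subsection{Perturbation of the Dolbeault complex}\label{perturb}

Let $H$ be the harmonic projection, and let $K$ be the composition of $\dbar^*$ with the Green's operator. Then $1-H=\dbar K+K\dbar$. Let $S$ be one of the local rings $R$ or $R[[z]]$, where $R=\CC[[t]]/\lie{m}^{k+1}$ and $z$ is an even variable. Tensor products with $S$ are completed in $z$.

Suppose that $D=\dbar+\epsilon$ is an odd $S$-linear operator on $S\otimes\lie{n}$, with $D^2=0$ and with $\epsilon$ vanishing modulo the maximal ideal. Define
\[
I=(1+K\epsilon)^{-1}|_{S\otimes\lie{h}},\qquad P=H(1+\epsilon K)^{-1},\qquad \delta=H\epsilon I.
\]
The homological perturbation lemma states that
\begin{equation}\label{HPL}
DI=I\delta,\qquad PD=\delta P.
\end{equation}
We call $I$, $P$ and $\delta$ the maps associated to $D$.

\begin{lemma}\label{lift}
Suppose that every $e_\alpha$ is the reduction, modulo the maximal ideal, of a $D$-closed element $f_\alpha$. Then $\delta=0$.
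\end{lemma}
\bproof The elements $Pf_\alpha$ reduce to a basis of $\lie{h}$, so they form a basis of $S\otimes\lie{h}$. By (\ref{HPL}), $\delta$ annihilates them. \eproof

For $D=\dbar+z\Delta$, write $\delta=\sum_{j\geq1}z^j\delta_j$. Suppose that $\delta_j=0$ for $j<k$, and let $e\in\lie{h}$. Expand $Ie=\sum_j z^ja_j$, with $a_0=e$. By (\ref{HPL}), $\dbar a_j+\Delta a_{j-1}=0$ for $0<j<k$, and $\Delta a_{k-1}$ represents $\delta_ke$. This is the usual description of the Fr\"olicher differential. So by induction, $\delta_k$ is $d_k$ as long as the earlier differentials vanish. We then regard $d_k$ as an operator on $\lie{h}$,
\begin{equation}\label{bidegree}
d_k:\lie{h}^{p,q}\to\lie{h}^{p-k,\,q-k+1}.
\end{equation}

\section{Obstructions to Extended Deformations}

In this section, we detect the Fr\"olicher differentials by means of the Chen vector field, and prove Main Theorem I.

\subsection{The quadratic term}

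The first step is a direct consequence of (\ref{trace}), and may be known to experts.

\begin{proposition}\label{quadratic}
The Schouten bracket on $\lie{h}$ vanishes if and only if $d_1=0$.
\end{proposition}
\bproof The map $d_1$ is induced by $\Delta$. If it vanishes, so does the bracket on $\lie{h}$, by (\ref{bracket}). If the bracket vanishes, then (\ref{trace}) gives $\int(d_1a)b=0$ for all $a,b\in\lie{h}$. Serre duality implies $d_1=0$. \eproof

\subsection{Deformation of the volume form}

Assume that $\vec\partial$ has no term of degree at most $k+1$. By (\ref{EMC}), $\MC(\Gamma)$ vanishes modulo $\lie{m}^{k+2}$. Differentiating this relation, we find that
\begin{equation}\label{versal}
\MC(\Gamma)=0,\qquad \dbar_\Gamma f_\alpha=0\qquad\mbox{over }R=\CC[[t]]/\lie{m}^{k+1},
\end{equation}
where $f_\alpha$ is the image of $\partial\Gamma/\partial t^\alpha$ in $R\otimes\lie{n}$. Note that $f_\alpha\equiv e_\alpha$ modulo $\lie{m}$.

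We work over $R$ from here on. The odd element $\chi=\Delta\Gamma$ measures the change of the canonical bundle along the deformation. The next lemma shows that this change is trivial.

\begin{lemma}\label{volume}
There is an even element $u\equiv1$ modulo $\lie{m}$ such that $\dbar_\Gamma u=-\chi u$. The operator $D_0=\dbar_\Gamma+\chi$ has square zero, and its associated map $\delta$ vanishes.
\end{lemma}
\bproof By (\ref{bracket}), $\Delta\{\Gamma,\Gamma\}=-2\{\Gamma,\chi\}$. So applying $\Delta$ to $\MC(\Gamma)=0$ gives $\dbar_\Gamma\chi=0$. Since also $\chi^2=0$, the operator $\dbar_\Gamma+\lambda\chi$ has square zero for every constant $\lambda$.

Consider $D'=\dbar_\Gamma+2\chi$, with associated maps $I'$ and $\delta'$. By (\ref{trace}), $\int D'a=0$ for all $a$. By (\ref{versal}), $D'(af_\beta)=(D'a)f_\beta$. Taking $a=I'e$ with $e\in\lie{h}$, we obtain
\[
\int(I'\delta'e)f_\beta=\int(D'I'e)f_\beta=0\qquad\mbox{for all }\beta.
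\]
The matrix $\int(I'e_\alpha)f_\beta$ is invertible, because it reduces to the matrix of the Serre pairing modulo $\lie{m}$. Therefore $\delta'=0$.

It follows that $v=I'(1)$ is an even element with $v\equiv1$ modulo $\lie{m}$ and $\dbar_\Gamma v=-2\chi v$. Let $u$ be its square root, defined by the binomial series. Then $\dbar_\Gamma u=-\chi u$. Finally, $D_0(uf_\alpha)=0$ for all $\alpha$, and Lemma \ref{lift} applies. \eproof

\subsection{Higher differentials}

An operator $d$ on the ring $\lie{h}$ has order at most $k-1$ if
\[
[\cdots[[d,a_1],a_2],\dots,a_k]=0\qquad\mbox{for all }a_1,\dots,a_k\in\lie{h}.
\]
Here each $a_j$ acts by multiplication, and the brackets are graded commutators of operators. The conjugation by $e^{\Gamma/z}$ used below is a standard device \cite{Bar} \cite{KKP} \cite{Ter}. We combine it with Lemma \ref{volume} and a count of weights.

\begin{theorem}\label{order}
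Suppose that $d_j=0$ for $j<k$, and that $\vec\partial$ has no term of degree at most $k+1$. Then $d_k$ has order at most $k-1$.
\end{theorem}
\bproof Let $Q=\dbar+z\Delta$ and $D=D_0+z\Delta$. As $\Gamma$ is nilpotent over $R$, the exponential $e^{\Gamma/z}$ is a finite sum. From (\ref{bracket}),
\[
e^{-\Gamma/z}\,Q\,e^{\Gamma/z}=D+z^{-1}\MC(\Gamma)=D
\]
as operators on $(R\otimes\lie{n})((z))$. In particular $D^2=0$. Let $P$ and $\delta$ be associated to $Q$, and let $I^\Gamma$ and $\delta^\Gamma$ be associated to $D$. By (\ref{HPL}), the operator $g=Pe^{\Gamma/z}I^\Gamma$ on $(R\otimes\lie{h})((z))$ satisfies
\begin{equation}\label{conj}
\delta g=g\,\delta^\Gamma.
\end{equation}
At $z=0$, the map $\delta^\Gamma$ is the one associated to $D_0$. By Lemma \ref{volume}, $\delta^\Gamma$ is divisible by $z$.

Give weight one to $z$ and to every $t^\alpha$, and put $x=\sum t^\alpha e_\alpha$. Up to terms of positive weight, $\Gamma/z$ is $x/z$, the map $P$ is $H$, and $I^\Gamma$ is the inclusion. Since $H$ sends a product of closed elements to the product of their classes,
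\[
g=e^{x/z}+\mbox{terms of positive weight},
\]
where $e^{x/z}$ now acts by multiplication in the ring $\lie{h}$. Hence $g$ is invertible, and $g^{-1}$ is $e^{-x/z}$ up to terms of positive weight. By assumption, $\delta$ is $z^kd_k$ up to terms of weight greater than $k$. By (\ref{conj}), the part of $\delta^\Gamma$ of weight $k$ is
\[
z^ke^{-x/z}\,d_k\,e^{x/z}=\sum_{j=0}^k\frac{z^{k-j}}{j!}\,[\cdots[d_k,\underbrace{x],\dots,x}_{j}].
\]
As $\delta^\Gamma$ is divisible by $z$, the term with $j=k$ vanishes. The $k$-fold commutator is graded symmetric in its arguments, and $R$ retains all monomials of degree $k$. Comparing the coefficients of these monomials proves the theorem. \eproof

\begin{corollary}\label{derivation}
Suppose that $\vec\partial$ has no quadratic or cubic term. Then $d_1=0$, and $d_2$ is a derivation of $\lie{h}$ that vanishes on $\lie{h}^{n,q}$ for all $q$.
\end{corollary}
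\bproof By Proposition \ref{quadratic}, $d_1=0$. By Theorem \ref{order} and (\ref{bidegree}), $d_2$ has order at most one and annihilates $1$. So it is a derivation. Let $\Pi\in\lie{h}^{n,0}$ be the polyvector field dual to $\Omega$. By (\ref{bidegree}), $d_2$ annihilates $\Pi$ and $\lie{h}^{0,q}$. Since $\Pi$ trivializes $\wedge^n\ct_X$, we have $\lie{h}^{n,q}=\lie{h}^{0,q}\wedge\Pi$. \eproof

\subsection{Threefolds}

\begin{theorem}\label{threefold}
When $n=3$, exactly one of the following holds.
\begin{enumerate}
\item $E_1\neq E_2$, and $\vec\partial$ has a non-zero quadratic term.
\item $E_1=E_2\neq E_3$, and the lowest non-zero term of $\vec\partial$ is cubic.
\item $E_1=E_\infty$, and $\vec\partial=0$.
\end{enumerate}
\end{theorem}
\bproof We first show that $d_2=0$ when $\vec\partial$ has no quadratic or cubic term. By (\ref{bidegree}) and Corollary \ref{derivation}, $d_2$ vanishes on $\lie{h}^{p,q}$ for $p\neq2$. Let $a\in\lie{h}^{2,q}$ and $b\in\lie{h}^{3,4-q}$. Then $ab=0$ for dimension reasons, so
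\[
0=d_2(ab)=(d_2a)b.
\]
Since $d_2a$ lies in $\lie{h}^{0,q-1}$, Serre duality implies $d_2a=0$.

Next we show that $d_1=d_2=0$ implies $E_1=E_\infty$. In terms of Dolbeault cohomology, the only remaining differentials are
\[
d_3:H^{0,2}(X)\to H^{3,0}(X),\qquad d_3:H^{0,3}(X)\to H^{3,1}(X).
\]
The forms $\Omega$ and $\overline\Omega$ are $d$-closed, and $\int_X\Omega\wedge\overline\Omega\neq0$. So $\Omega$ is not $d$-exact. As it spans $H^{3,0}(X)$, the first map is zero. By Serre duality, $H^{0,3}(X)$ is spanned by the $d$-closed form $\overline\Omega$. So the second map is zero.

The three conditions on the spectral sequence therefore exhaust all cases. The assertions on $\vec\partial$ follow from Proposition \ref{quadratic}, the first paragraph, and Theorem \ref{known}. \eproof

All three cases occur. The Iwasawa manifold is in the first and a torus is in the third. For the second, take a nilmanifold whose Lie algebra is
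\[
(0,0,0,12,13+14,24)\qquad\mbox{or}\qquad(0,0,0,12,14,13+42),
\]
with any invariant complex structure. Its canonical bundle is trivial \cite{BDV}, and $E_1=E_2\neq E_3$ by \cite[Theorem 4.1]{COUV}. On these manifolds the bracket on $\lie{h}$ is zero while $\lie{n}$ is not homotopy abelian. So $\lie{n}$ is not formal.

\subsection{Higher dimensions}

\begin{theorem}\label{higher}
Assume one of the following.
\begin{enumerate}
\item $X$ has a closed non-degenerate holomorphic 2-form $\sigma$.
\item The ring $\lie{h}$ is generated by the spaces $\lie{h}^{p,q}$ with $p\leq1$.
\item The ring $\lie{h}$ is generated by the spaces $\lie{h}^{p,q}$ with $p+q\leq2$.
\end{enumerate}
Then $\vec\partial=0$ if and only if $E_1=E_\infty$.
\end{theorem}
\bproof In view of Theorem \ref{known}, suppose that $\vec\partial=0$ and that $d_k$ is the first non-zero differential. By Theorem \ref{order}, its order is at most $k-1$.

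In the first case, let $L$ be the exterior product with $\sigma$, and let $\Lambda$ be the contraction with the dual bivector field. They generate an action of $\lie{sl}_2$ on Dolbeault cohomology, in which $H^{p,q}(X)$ has weight $p-n/2$. As $\sigma$ is closed, $d_k$ commutes with $L$. So $d_k$ is a highest weight vector of weight $k$ in a finite-dimensional representation of $\lie{sl}_2$. Its $k$-fold commutator with $\Lambda$ is therefore non-zero. But $\Lambda$ acts on $\lie{h}$ as multiplication by an element of $\lie{h}^{2,0}$. This is a contradiction.

In the other two cases, note that an operator of order at most $k-1$ is determined by its values on products of at most $k-1$ generators. Such a product has $p\leq k-1$ in the second case, and $p+q\leq2k-2$ in the third. By (\ref{bidegree}), $d_k$ annihilates it. Hence $d_k=0$, which is again a contradiction. \eproof

\section{Extended Deformations of Torus Bundles}

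In this section, we prove Main Theorem II and specialize it to Kodaira manifolds.

\subsection{A criterion for smoothness}

Let $B$ be a compact connected K\"ahler manifold with a holomorphic volume form $\Omega_B$. Let $X\to B$ be a principal holomorphic bundle whose group is a complex torus $F$. Denote by $W_1,\dots,W_m$ a basis of its fundamental holomorphic vector fields. We assume that there are dual connection forms $\rho^1,\dots,\rho^m$ of type $(1,0)$ whose curvatures $c^a=d\rho^a$ are $(1,1)$-forms on $B$. Then $\Omega=\Omega_B\wedge\rho^1\wedge\cdots\wedge\rho^m$ is a holomorphic volume form on $X$. Let $\ce\subset H^{1,1}(B)$ be the complex span of the classes $[c^a]$.

\begin{theorem}\label{bundle}
The following are equivalent.
\begin{enumerate}
\item The extended Kuranishi space of $X$ is smooth.
\item The Schouten bracket on $\lie{h}$ vanishes.
\item $\ce=\overline\ce$.
\item $E_1=E_\infty$.
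\end{enumerate}
\end{theorem}
\bproof Clearly 1 implies 2, and 4 implies 1 by Theorem \ref{known}. For the other two implications we compute the cohomology of $X$. The computation is of a standard kind; compare \cite{Hof}.

The connected group $F$ acts trivially on de Rham cohomology. The Lie derivative along $\overline W_a$ equals $[\dbar,\iota_{\overline W_a}]$, so the action of $F$ on Dolbeault cohomology is holomorphic. As $F$ is compact, this action is trivial as well. By averaging, both cohomologies are computed by the $F$-invariant forms. These forms make up the algebra $A(B)\otimes\wedge(\rho,\orho)$, where $A(B)$ is the algebra of forms on $B$. On it,
\begin{equation}\label{invariant}
\dbar=\dbar_B+\sum_ac^a\frac{\partial}{\partial\rho^a},\qquad
\partial=\partial_B+\sum_a\overline c^a\frac{\partial}{\partial\orho^a}.
\end{equation}
By the $\partial\dbar$-lemma \cite{DGMS}, the algebra maps
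\[
A(B)\longleftarrow\ker\partial_B\longrightarrow\ker\partial_B/\image\partial_B=H^*(B,\CC)
\]
are quasi-isomorphisms for both $\dbar_B$ and $d_B$, with zero differential on the right. The forms $c^a$ and $\overline c^a$ lie in $\ker\partial_B$. Filtering by the degree in $\rho$ and $\orho$, we find that the Dolbeault and de Rham cohomologies of $X$ are those of $H^*(B,\CC)\otimes\wedge(\rho,\orho)$ with the respective differentials
\[
\sum_a[c^a]\frac{\partial}{\partial\rho^a}\qquad\mbox{and}\qquad
\sum_a\left([c^a]\frac{\partial}{\partial\rho^a}+[\overline c^a]\frac{\partial}{\partial\orho^a}\right).
\]

Assume 2. Then $d_1=0$ by Proposition \ref{quadratic}. Since $\dbar\orho^a=0$ and $\partial\orho^a=\overline c^a$, the class $[\overline c^a]$ is a boundary in the first complex. The boundaries of degree two in that complex form the space $\ce$. So 3 holds.

Assume 3, and write $[\overline c^a]=\sum_bM^a_b[c^b]$. In the generators $\rho^a$ and $\orho^a-\sum_bM^a_b\rho^b$, the second complex takes the form of the first. So the two cohomologies have the same total dimension, and 4 holds. \eproof

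\subsection{2-Step nilmanifolds}

Let $X$ be a 2-step nilmanifold with Lie algebra $\lie{g}$ and invariant abelian complex structure $J$, so that $[JA,JA']=[A,A']$ for all $A,A'\in\lie{g}$. The center of $\lie{g}$ is $J$-invariant, and $X$ is a principal holomorphic torus bundle over a complex torus $B$ \cite{MPPS}. There is a basis $\{\omega^j,\rho^a\}$ of invariant $(1,0)$-forms such that
\[
d\omega^j=0,\qquad d\rho^a=c^a=\sum_{j,k}c^a_{jk}\,\oomega^j\wedge\omega^k,
\]
with constant coefficients. Let $\{T_j,W_a\}$ be the dual basis, and put $\lie{g}'=[\lie{g},\lie{g}]$.

An invariant 1-form is closed exactly when it annihilates $\lie{g}'$. Therefore
\[
\dim_\CC\ce=\dim_\CC(\lie{g}'+J\lie{g}'),\qquad
\dim_\CC(\ce+\overline\ce)=\dim_{\mathbb{R}}\lie{g}'.
\]
So $\ce=\overline\ce$ if and only if $\lie{g}'\cap J\lie{g}'=0$. We assume this condition for the rest of this section. After a linear change of the forms $\rho^a$, every $c^a$ is then real.

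Let $\lie{f}\subset\lie{n}$ be the exterior algebra generated by $T_j$, $\oomega^j$, $W_a$ and $\orho^a$. Constant forms compute the cohomology of the torus $B$. So the filtration in the last proof shows that the inclusion of $\lie{f}$ in $\lie{n}$ is a quasi-isomorphism; compare \cite{MPPS} \cite{Poon1}. Transporting (\ref{invariant}) to $\lie{f}$, we have
\[
\dbar=\sum_aW_aN_a,\qquad \Delta=\sum_a\frac{\partial}{\partial\orho^a}N_a,
\qquad\mbox{where}\quad N_a=\sum_{j,k}c^a_{jk}\,\oomega^j\frac{\partial}{\partial T_k}.
\]
Each $N_a$ is an even derivation. Hence for even $\Gamma$ in $\lie{f}[[t]]$,
\begin{equation}\label{MCnil}
\MC(\Gamma)=\sum_a\left(W_a+\frac{\partial\Gamma}{\partial\orho^a}\right)N_a\Gamma.
\end{equation}

\subsection{Solving the Maurer-Cartan equation}

We linearize (\ref{MCnil}) by a Legendre transform in the odd variables $W_a$ and $\orho^a$. It plays the role of the $L_\infty$-isomorphism that Fiorenza and Manetti \cite{FM} attach to an operator of second order, here $\sum_a\partial^2/\partial W_a\partial\orho^a$. See also \cite{DSV} for the effect of such operators on Frobenius structures.

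Let $x$ be an even element of $\lie{f}[[t]]$ that vanishes at $t=0$. Put $\xi_a=\partial x/\partial\orho^a$ and $\eta^a=\partial x/\partial W_a$. Define an algebra endomorphism $\psi$ of $\lie{f}[[t]]$, fixing $T_j$, $\oomega^j$ and $t^\alpha$, by
\[
\psi(W_a)=W_a-\xi_a,\qquad \psi(\orho^a)=\orho^a+\eta^a.
\]
It is the identity modulo $\lie{m}$, so it has an inverse $\phi$. Set
\begin{equation}\label{Gamma}
\Gamma=\phi\Big(x-\sum_a\xi_a\eta^a\Big).
\end{equation}
Then $\Gamma\equiv x$ modulo $\lie{m}^2$.

\begin{lemma}\label{legendre}
For each generator $w$ among $T_j$, $\oomega^j$, $W_a$, $\orho^a$ and $t^\alpha$, we have $\partial\Gamma/\partial w=\phi(\partial x/\partial w)$. Moreover, $\MC(\Gamma)=\phi(\dbar x)$.
\end{lemma}
\bproof Let ${\bf d}$ be the differential in all the generators, with the convention that ${\bf d}w$ has the parity of $w$. Thus ${\bf d}f=\sum_w{\bf d}w\,\partial f/\partial w$. Since $\xi_a$ and $\eta^a$ are odd, ${\bf d}(\xi_a\eta^a)=({\bf d}\xi_a)\eta^a-({\bf d}\eta^a)\xi_a$. It follows that
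\[
{\bf d}(\psi\Gamma)={\bf d}x-\sum_a({\bf d}\xi_a)\frac{\partial x}{\partial W_a}+\sum_a({\bf d}\eta^a)\frac{\partial x}{\partial\orho^a}
=\sum_w{\bf d}(\psi w)\,\frac{\partial x}{\partial w}.
\]
By the chain rule, ${\bf d}(\psi\Gamma)=\sum_w{\bf d}(\psi w)\,\psi(\partial\Gamma/\partial w)$. As $\psi$ is an automorphism, the differentials ${\bf d}(\psi w)$ form a basis. This proves the first assertion. It gives
\[
\psi\left(W_a+\frac{\partial\Gamma}{\partial\orho^a}\right)=W_a,\qquad \psi(N_a\Gamma)=N_ax.
\]
By (\ref{MCnil}), $\psi(\MC(\Gamma))=\sum_aW_aN_ax=\dbar x$. \eproof

\subsection{The associative product}

Suppose that $\MC(\Gamma)=0$ and that the linear part of $\Gamma$ runs through a basis of $\lie{h}$. The weak Frobenius product is defined by
\[
\frac{\partial}{\partial t^\alpha}\circ\frac{\partial}{\partial t^\beta}=\sum_\gamma\mu_{\alpha\beta}^\gamma\frac{\partial}{\partial t^\gamma},
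\qquad
\frac{\partial\Gamma}{\partial t^\alpha}\wedge\frac{\partial\Gamma}{\partial t^\beta}\equiv\sum_\gamma\mu_{\alpha\beta}^\gamma\frac{\partial\Gamma}{\partial t^\gamma}\quad\mbox{mod }\image\dbar_\Gamma.
\]
Up to a change of coordinates, it does not depend on the choice of $\Gamma$ \cite{Mer}.

\begin{theorem}\label{constant}
Let $X$ be a 2-step nilmanifold with abelian complex structure such that $\lie{g}'\cap J\lie{g}'=0$. Let $e_\alpha\in\lie{f}$ be homogeneous closed elements representing a basis of $\lie{h}$, and take $x=\sum t^\alpha e_\alpha$ in {\rm(\ref{Gamma})}.
\begin{enumerate}
\item $\Gamma$ solves the Maurer-Cartan equation and is rational in $t$.
\item The map $\phi:(\lie{f}[[t]],\dbar)\to(\lie{f}[[t]],\dbar_\Gamma)$ is an isomorphism of differential algebras, and $\phi(e_\alpha)=\partial\Gamma/\partial t^\alpha$.
\item The functions $\mu_{\alpha\beta}^\gamma$ are the structure constants of the ring $\lie{h}$. The bracket on the cohomology of $\dbar_\Gamma$ is zero.
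\end{enumerate}
\end{theorem}
\bproof Since $\dbar x=0$, Lemma \ref{legendre} gives $\MC(\Gamma)=0$ and $\partial\Gamma/\partial t^\alpha=\phi(e_\alpha)$. The map $\psi$ is a finite matrix with polynomial entries in $t$, equal to the identity at $t=0$. So $\phi$ and $\Gamma$ are rational.

Let $f\in\lie{f}$ be homogeneous, and adjoin a parameter $\tau$ of the same parity. Apply Lemma \ref{legendre} to $x+\tau f$. Modulo $\tau^2$, the transform of this element is $\Gamma+\tau\phi(f)$, and the second assertion of the lemma becomes $\dbar_\Gamma(\tau\phi(f))=\phi(\dbar(\tau f))$. Hence $\dbar_\Gamma\phi=\phi\,\dbar$.

Now write $e_\alpha\wedge e_\beta=\sum_\gamma\kappa_{\alpha\beta}^\gamma e_\gamma+\dbar f_{\alpha\beta}$ with constants $\kappa_{\alpha\beta}^\gamma$. Applying $\phi$ shows that $\mu_{\alpha\beta}^\gamma=\kappa_{\alpha\beta}^\gamma$. Finally, differentiating $\MC(\Gamma)=0$ twice shows that $\{\partial\Gamma/\partial t^\alpha,\partial\Gamma/\partial t^\beta\}$ is $\dbar_\Gamma$-exact. \eproof

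\subsection{Kodaira manifolds}\label{kodaira}

A Kodaira manifold of complex dimension $\ell+1$ is the case when $m=1$ and $c^1$ is a K\"ahler form on the torus $B$ of dimension $\ell$. Write $N$, $W$ and $\orho$ for $N_1$, $W_1$ and $\orho^1$. The action of $N$ on $\wedge(T,\oomega)$ is that of the Lefschetz operator on $H^*(B,\CC)$. Its kernel and cokernel both have the dimension of the primitive cohomology, namely $\binom{2\ell}{\ell}+\binom{2\ell}{\ell-1}=\binom{2\ell+1}{\ell}$. Since
\[
\lie{h}\cong(\ker N\oplus W\wedge\mathop{\mathrm{coker}}N)\otimes\wedge(\orho),
\]
Theorem \ref{constant} has the following consequence.

\begin{corollary}
The extended Kuranishi space of a Kodaira manifold of complex dimension $\ell+1$ is the germ of $\CC^{b|b}$ at the origin, where $b=2\binom{2\ell+1}{\ell}$. Its weak Frobenius structure is constant.
\end{corollary}

For a primary Kodaira surface, this gives $\CC^{6|6}$. Its smoothness already follows from Theorem \ref{known}. It also agrees with the formula for the Chen vector field in Section 3.4 of the arXiv version of \cite{Poon1}. Every term of that formula has a factor $s_0^2$ or $s_3^2$, and the coordinates $s_0$ and $s_3$ are odd. The field therefore vanishes identically. The four components found there arise from treating these squares as non-zero.

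\section{Obstructions to Mirror Images}\label{mirror}

In this section, we apply our results to weak mirror symmetry. Following Merkulov \cite{Mer}, call a symplectic manifold a weak mirror of $X$ if its complexified de Rham algebra, with the Koszul bracket, is joined to $\lie{n}$ by a chain of quasi-isomorphisms of differential Gerstenhaber algebras. Poon \cite{Poon1} found such mirrors for Kodaira surfaces. Cleyton and Poon \cite{CP} classified the self-mirror pseudo-K\"ahler structures on six-dimensional nilpotent algebras.

\begin{corollary}
Suppose that $X$ has a weak mirror. Then $E_1=E_2$. If $X$ is a threefold, or is as in Theorem \ref{higher} or Theorem \ref{bundle}, then $E_1=E_\infty$. If $X$ is a 2-step nilmanifold with abelian complex structure, then $\lie{g}'\cap J\lie{g}'=0$.
\end{corollary}
\bproof By a theorem of Sharygin and Talalaev \cite{ST} (see also \cite{FM}), the de Rham complex of any Poisson manifold, with the Koszul bracket, is homotopy abelian. Hence $\lie{n}$ is homotopy abelian and $\vec\partial=0$. Now apply Proposition \ref{quadratic} and Theorems \ref{threefold}, \ref{higher} and \ref{bundle}. \eproof

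In particular, the two families of nilmanifolds displayed after Theorem \ref{threefold} have no weak mirror among all symplectic manifolds, although their Schouten brackets vanish on cohomology.

\end{document}
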